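\documentclass[11pt,oneside]{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\Kl{\mathrm{Kl}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\EE{\mathbb{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\dd{\mathrm{d}}
\newcommand\OO{\mathrm{O}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[Kloosterman paths without short sums]{Kloosterman paths to prime power moduli\\ without short exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Mili\'cevi\'c and Zhang that Kloosterman paths modulo $p^n$, for a fixed odd prime $p$, converge in law as $n\to\infty$ to a random Fourier series. We bound the Fourier tail of a path by cutting it into very short blocks, each controlled by a fourth moment. This removes the need to estimate incomplete Kloosterman sums. The only arithmetic left is a bound for products of complete sums with nearby shifts, which comes down to counting the roots of one polynomial congruence. The same reduction gives convergence in law as $p\to\infty$ with no average over the second parameter. This includes the case of prime moduli, left open by Kowalski and Sawin.
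\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is a theorem of Mili\'cevi\'c and Zhang~\cite{MZ}, which identifies the limiting shape of the partial sums of Kloosterman sums modulo a growing power of a fixed prime. It followed the work of Kowalski and Sawin~\cite{KS} on large prime moduli, and that of Ricotta, Royer, and Shparlinski~\cite{RR,RRS} on fixed powers of large primes. In all of these papers, convergence in law rests on two inputs: the independence of shifted complete sums, and cancellation in short incomplete sums. We show that a weak quantitative form of the first input is enough, and we prove that form from scratch for proper prime powers.

\subsection{Kloosterman paths}
Let $q=p^n$ be a power of an odd prime, and let $b$ be an integer prime to $p$. For $a\in\ZZ/q\ZZ$, put
\[ K(a)=\Kl_q(a,b)=\frac1{\sqrt q}\sum_{x\bmod q,\ p\nmid x}e_q(ax+b\bar x). \]
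The substitution $x\mapsto-x$ shows that $K(a)$ is real. List the integers in $[1,q]$ that are prime to $p$ as $x_1<\dots<x_{\varphi(q)}$. The \emph{Kloosterman path} $\Kl_q(\cdot;(a,b))$ is the continuous function on $[0,1]$ that satisfies
\[ \Kl_q\Big(\frac{i-1}{\varphi(q)-1};(a,b)\Big)=\frac1{\sqrt q}\sum_{j\le i}e_q(ax_j+b\bar x_j)\qquad(1\le i\le\varphi(q)) \]
and is linear between these points. When $a$ is chosen at random, the path is a random element of the space $C^0([0,1],\CC)$, equipped with the supremum norm.

\subsection{Main result}
The limits of these paths are series in the functions
\[ \beta_0(t)=t,\qquad \beta_h(t)=\frac{e(ht)-1}{2\pi ih}\quad(h\in\ZZ,\ h\ne0). \]
Their existence is well known (see \cite[Proposition~2.1]{KS}), and our argument recovers it in the following form.

\begin{proposition}\label{series-prop}
Let $(U_h)_{h\in\ZZ}$ be independent random variables with values in $[-2,2]$ and mean zero, and let $S_H=\sum_{|h|\le H}U_h\beta_h$. There is a $C^0([0,1],\CC)$-valued random variable $S=\sum_hU_h\beta_h$ such that $\EE\|S-S_H\|_\infty\ll H^{-1/4}$ for every integer $H\ge1$. For each $t$, we have $S_H(t)\to S(t)$ almost surely.
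\end{proposition}

Let $\mu$ be the law of $Z+\bar Z$ for $Z$ uniform on the unit circle, that is, the measure $\dd x/(\pi\sqrt{4-x^2})$ on $[-2,2]$. Our main purpose is to give a new proof of \cite[Theorem~1]{MZ}.

\begin{theorem}[Mili\'cevi\'c--Zhang]\label{main}
Fix an odd prime $p$ and integers $a_1,b$ prime to $p$, and let
\[ \cH=\big\{h\in\ZZ:(a_1-h)b\text{ is a nonzero square modulo }p\big\}. \]
Choose $a$ uniformly among the classes modulo $p^n$ with $a\equiv a_1\pmod p$. As $n\to\infty$, the path $\Kl_{p^n}(\cdot;(a,b))$ converges in law in $C^0([0,1],\CC)$ to $\sum_{h\in\cH}U_h\beta_h$, where the $U_h$ are independent with law $\mu$.
\end{theorem}

The proof has two steps. In Section~\ref{core-sec}, we reduce convergence in law to the joint distribution of finitely many of the $K(a-h)$ and a weak bound for their four-point correlations. In Section~\ref{sums-sec}, we prove a single estimate that supplies both. The steps are put together in \S\ref{proof-sec}. The deepest arithmetic fact used is the absolute value of a quadratic Gauss sum.

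\begin{remark}
The proof in \cite{MZ}, the only earlier one known to us, computes all mixed moments of the path and then checks Kolmogorov's tightness criterion in three ranges of $|t-s|$. In the middle range the error terms of the moment computation are too large, and incomplete Kloosterman sums are bounded using the theory of $p$-adic exponent pairs~\cite{Mil}.

We avoid all of these steps by the following observation. Since $\|\beta_h\|_\infty\ll1/|h|$, it is enough to save a small power of $N$, on average over $a$, in sums of the shape
\[ \sup_t\Big|\sum_{N<h\le2N}K(a-h)e(ht)\Big|. \]
By the triangle inequality, any saving obtained on blocks of length $N^\epsilon$ passes to the whole sum. On blocks this short, even a tiny power saving in the four-point correlations makes the off-diagonal terms of the fourth moment harmless.

The separate devices are classical. Dyadic moment bounds for the tail of a completed sum appear in \cite{MV,BGGK} for characters and in \cite{ABL} for trace functions, where they are accompanied by a hypothesis on short sums. Bounding a random trigonometric polynomial through four-point correlations of its coefficients is familiar from Wiener's construction of Brownian motion \cite[\S1.5]{IM}, and passing to short blocks is in the spirit of van der Corput's inequality. What appears to be new is that together they make short sums unnecessary.
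\end{remark}

\subsection{Sums of products}
For $n\ge2$, the sum $K(a)$ either vanishes or has the form $z(a)+\overline{z(a)}$ with $|z(a)|=1$. We therefore need cancellation in
\[ \sum_a z(a-h_1)^{m_1}\cdots z(a-h_k)^{m_k}. \]
The stationary points of this sum are the zeros of a linear combination of square roots, and they may be very singular. In \cite{MZ} they are stratified by a singular form of Hensel's lemma, and the last stratum is handled with a Vandermonde determinant. Mili\'cevi\'c, Robinson, and Shupe~\cite{MRS} have since obtained much stronger bounds by a finer analysis.

We need less than either paper proves, because our shifts always lie within a small power of $q$ of one another. In Proposition~\ref{products-prop}, we multiply the stationary phase condition by its conjugates and count the roots of the resulting polynomial, singular or not. The product over conjugates, and the idea of detecting its nonvanishing at a branch point, were used by Kelmer \cite[\S3.3]{Kel} for twisted Kloosterman sums with $n$ fixed and $p\to\infty$.

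\subsection{Growing primes}
Our reduction does not require $p$ to be fixed, and it gives the following result with little extra work.

\begin{theorem}\label{large-p}
Let $q=p^n$ run through a sequence of prime powers with $p\to\infty$. For each $q$, let $b$ be any integer prime to $p$, and choose $a$ uniformly in $(\ZZ/q\ZZ)^\times$. Then $\Kl_q(\cdot;(a,b))$ converges in law in $C^0([0,1],\CC)$ to $\sum_{h\in\ZZ}U_h\beta_h$, where the $U_h$ are independent and
\begin{enumerate}
\item have law $\frac12\delta_0+\frac12\mu$, if $n\ge2$ throughout the sequence;
\item have the Sato--Tate law $\frac1{2\pi}\sqrt{4-x^2}\,\dd x$, if $n=1$ throughout the sequence.
\end{enumerate}
\end{theorem}

The first case was proved for fixed $n\ge31$ in \cite{RRS}, and for fixed $n\ge2$ with an extra average over $b$ in \cite{RR}. In the second case, Kowalski and Sawin~\cite{KS} obtained convergence of finite distributions, but they needed a second average for convergence in law. The short sum hypothesis that stood in the way is still listed as open in \cite[\S1.2]{Leb}. For prime moduli we quote the independence of Kloosterman sheaves, which plays no part in the proof of Theorem~\ref{main}.

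\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$ and $e_m(x)=e(x/m)$. A bar over an integer denotes its inverse modulo $q$, and $|\cdot|_p$ is the $p$-adic absolute value. Implied constants are absolute, except that they may depend on the constants $C$ and $\delta$ in Section~\ref{core-sec} and on any subscripts shown.

\section{Preliminaries}

\subsection{Probabilistic tools}
We use two standard facts. First, to prove convergence in law in a metric space, it suffices to test against bounded $1$-Lipschitz functions (see the proof of \cite[Theorem~2.1]{Bil}). The second is Weyl's criterion: a sequence of random vectors $(Z_1,\dots,Z_k)$ with $|Z_i|=1$ converges in law to the uniform measure on the torus if $\EE(Z_1^{m_1}\cdots Z_k^{m_k})\to0$ for every nonzero $(m_1,\dots,m_k)\in\ZZ^k$.

\subsection{Stationary phase}\label{phase-sec}
In this section, we prove the part of Sali\'e's classical evaluation of $K(a)$ (see \cite[\S12.3]{IK}) that we need. Let $n\ge2$, and put
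\[ r=p^{\lfloor n/2\rfloor},\qquad\text{so that}\qquad r^2\mid q\mid r^3. \]
Let $\cA$ be the set of $a\in\ZZ/q\ZZ$ for which $ab$ is a nonzero square modulo $p$. The congruence $ax^2\equiv b\pmod r$ has no solutions if $a\notin\cA$, and it has exactly two solutions $\pm\xi(a)$ modulo $r$ if $a\in\cA$. We choose the sign in any way that makes $\xi(a)$ depend only on $a\bmod r$, and we define
\[ z(a)=\frac1{\sqrt q}\sum_{\substack{x\bmod q\\x\equiv\xi(a)\bmod r}}e_q(ax+b\bar x)\qquad(a\in\cA). \]
Since $r\mid q/r$, the definition gives at once
\begin{equation}\label{shift}
z(a+sq/r)=z(a)\,e_r(s\xi(a))\qquad(a\in\cA,\ s\in\ZZ).
\end{equation}

\begin{lemma}\label{salie}
If $a\notin\cA$, then $K(a)=0$. If $a\in\cA$, then $K(a)=z(a)+\overline{z(a)}$ and $|z(a)|=1$.
\end{lemma}

\begin{proof}
As $q\mid(q/r)^2$, replacing $x$ by $x+sq/r$ multiplies $e_q(ax+b\bar x)$ by $e_r(s(a-b\bar x^2))$. Averaging over $s\bmod r$, we see that only the terms with $ax^2\equiv b\pmod r$ contribute to $K(a)$. There are none if $a\notin\cA$. Otherwise the classes $\xi(a)$ and $-\xi(a)$ contribute $z(a)$ and $\overline{z(a)}$.

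To compute $|z(a)|$, take integer representatives of $a$, $\xi=\xi(a)$, and $\bar\xi$, and write $a-b\bar\xi^2=\lambda r$ with $\lambda\in\ZZ$. Put $x=\xi+ru$, where $u$ runs modulo $q/r$. As $q\mid r^3$,
\[ ax+b\bar x\equiv a\xi+b\bar\xi+r^2(\lambda u+b\bar\xi^3u^2)\pmod q. \]
Up to a factor of absolute value one, the sum over $u$ is thus $r$ times a quadratic Gauss sum to the modulus $q/r^2\in\{1,p\}$, with leading coefficient prime to $p$. Its absolute value is $r\sqrt{q/r^2}=\sqrt q$.
\end{proof}

\section{Reduction to complete sums}\label{core-sec}

In this section, we prove Proposition~\ref{series-prop} and the following criterion, which contains all of the analysis in the paper.

\begin{proposition}\label{criterion}
Let $q\to\infty$ through powers of odd primes. For each $q$, let $b$ be prime to $q$, let $a$ be a random element of $\ZZ/q\ZZ$, and put $V_h=K(a-h)$ for $h\in\ZZ$. Let $(U_h)$ be as in Proposition~\ref{series-prop}. Assume that $|V_h|\le2$ and that the following hold.
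\begin{enumerate}
\item[(A)] For each fixed $H$, the vector $(V_h)_{|h|\le H}$ converges in law to $(U_h)_{|h|\le H}$.
\item[(B)] There are constants $C>0$ and $0<\delta\le1$ such that, for all $q$ and all $L\ge1$,
\[ |\EE(V_{h_1}V_{h_2}V_{h_3}V_{h_4})|\le CLq^{-\delta}\quad\text{whenever}\quad0<|h_i-h_1|\le L\ \ (i=2,3,4). \]
\end{enumerate}
Then $\Kl_q(\cdot;(a,b))$ converges in law in $C^0([0,1],\CC)$ to $S=\sum_hU_h\beta_h$.
\end{proposition}

\subsection{Short blocks and the limit random variable}
One lemma controls the tails of both the Kloosterman path and its limit.

\begin{lemma}\label{blocks}
Let $(V_h)_{h\in\ZZ}$ be any random variables with values in $[-2,2]$, and let $1\le L\le N$ be integers. Suppose that
\begin{equation}\label{four-point}
|\EE(V_{h_1}V_{h_2}V_{h_3}V_{h_4})|\le C/L\quad\text{whenever}\quad0<|h_i-h_1|\le L\ \ (i=2,3,4).
\end{equation}
Then, for any complex numbers $c_h$ with $|c_h|\le1$,
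\[ \EE\Big\|\sum_{N<|h|\le2N}c_hV_h\beta_h\Big\|_\infty\ll L^{-1/4}. \]
\end{lemma}

\begin{proof}
Split the range of $h$ into $\OO(N/L)$ blocks of at most $L$ consecutive integers. The contribution of a block $I$ at the point $t$ is $(F(t)-F(0))/N$, where
\[ F(t)=\sum_{h\in I}\gamma_hV_he(ht),\qquad\gamma_h=\frac{Nc_h}{2\pi ih},\qquad|\gamma_h|\le1. \]
The trigonometric polynomial $F^2$ has fewer than $2L$ frequencies, so the Cauchy--Schwarz inequality gives
\[ \|F\|_\infty^4\le2L\sum_m\Big|\sum_{\substack{h_1,h_2\in I\\h_1+h_2=m}}\gamma_{h_1}\gamma_{h_2}V_{h_1}V_{h_2}\Big|^2. \]
Expanding the square and taking expectations, we obtain
\[ \EE\|F\|_\infty^4\le2L\sum_{\substack{h_1,\dots,h_4\in I\\h_1+h_2=h_3+h_4}}|\EE(V_{h_1}V_{h_2}V_{h_3}V_{h_4})|. \]
This sum has at most $L^3$ terms. At most $2L^2$ of them have $\{h_1,h_2\}=\{h_3,h_4\}$, and each of these is at most $16$. In every other term the largest $h_i$ occurs only once, so \eqref{four-point} applies after relabeling. Hence $\EE\|F\|_\infty^4\le2(32+C)L^3$, and $\EE\|F\|_\infty\ll L^{3/4}$ by H\"older's inequality. Summing over the blocks gives the bound $\OO\big((N/L)\cdot L^{3/4}/N\big)=\OO(L^{-1/4})$.
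\end{proof}

\begin{proof}[Proof of Proposition~\ref{series-prop}]
For the variables $U_h$, the expectations in \eqref{four-point} vanish, so we may take $L=N$. Given $H'>H$, let $c_h$ be the indicator function of $|h|\le H'$ and sum over $N=H,2H,4H,\dots$. We find that $\EE\|S_{H'}-S_H\|_\infty\ll H^{-1/4}$. Thus $(S_H)$ is a Cauchy sequence in the Banach space of integrable $C^0([0,1],\CC)$-valued random variables, and its limit $S$ satisfies the stated bound. For fixed $t$, the terms $U_h\beta_h(t)$ are independent and centered with summable variances. So $S_H(t)$ converges almost surely, and its limit must be $S(t)$.
\end{proof}

\subsection{Completion}
We use a form of the completion method in which the functions $\beta_h$ appear exactly. Put $w_0=1$ and $w_h=\sin(\pi h/q)/(\pi h/q)$ for $h\ne0$. Then $|w_h|\le\min(1,q/|h|)$, and $w_h\to1$ as $q\to\infty$ for each fixed $h$.

\begin{lemma}\label{completion}
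Uniformly in $a\in\ZZ/q\ZZ$ and $t\in[0,1]$,
\[ \Kl_q(t;(a,b))=\sum_{h\in\ZZ}w_hK(a-h)\beta_h(t)+\OO(q^{-1/2}). \]
\end{lemma}

\begin{proof}
Define a $1$-periodic step function $g$ as follows. If $x$ is the integer nearest to $qs$, let $g(s)=\sqrt q\,e_q(ax+b\bar x)$ when $p\nmid x$, and $g(s)=0$ when $p\mid x$. Its Fourier coefficients are
\[ \int_0^1g(s)e(-hs)\,\dd s=qK(a-h)\int_{-1/(2q)}^{1/(2q)}e(-hu)\,\dd u=w_hK(a-h). \]
The Fourier series of $g$ converges in $L^2$, so it can be integrated term by term over $[0,t]$. Hence the series in the lemma, which converges absolutely, equals
\[ \int_0^tg(s)\,\dd s=\frac1{\sqrt q}\sum_{x_j\le qt}e_q(ax_j+b\bar x_j)+\OO(q^{-1/2}). \]
This partial sum has $\lfloor qt\rfloor-\lfloor qt/p\rfloor=\varphi(q)t+\OO(1)$ terms. By definition, $\Kl_q(t;(a,b))$ is also within $q^{-1/2}$ of a normalized partial sum with $\varphi(q)t+\OO(1)$ terms. The two therefore differ by $\OO(q^{-1/2})$.
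\end{proof}

\subsection{Estimation of the tail}

\begin{proof}[Proof of Proposition~\ref{criterion}]
For an integer $N\ge1$, let $R_N=\sum_{N<|h|\le2N}w_hV_h\beta_h$. We claim that, uniformly in $q$,
\begin{equation}\label{dyadic}
\EE\|R_N\|_\infty\ll N^{-\delta/16}.
\end{equation}
If $N\le q^2$, take $L=\lfloor N^{\delta/4}\rfloor$. Then $L^2\le q^\delta$, so (B) implies \eqref{four-point}, and Lemma~\ref{blocks} gives \eqref{dyadic}. If $N>q^2$, the bound $|w_h|\le q/|h|$ trivially gives $\|R_N\|_\infty\ll q/N\le N^{-1/2}$.

Write $Y=\Kl_q(\cdot;(a,b))$ and $Y_H=\sum_{|h|\le H}w_hV_h\beta_h$. Using Lemma~\ref{completion} and summing \eqref{dyadic} over $N=H,2H,4H,\dots$, we get
\[ \EE\|Y-Y_H\|_\infty\ll H^{-\delta/16}+q^{-1/2}. \]
Together with Proposition~\ref{series-prop}, this shows that every bounded $1$-Lipschitz function $\Phi$ on $C^0([0,1],\CC)$ satisfies
\[ |\EE\Phi(Y)-\EE\Phi(S)|\le|\EE\Phi(Y_H)-\EE\Phi(S_H)|+\OO\big(H^{-\delta/16}+q^{-1/2}\big). \]
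For fixed $H$, condition (A) and $w_h\to1$ show that $Y_H$ converges in law to $S_H$. Letting first $q\to\infty$ and then $H\to\infty$ completes the proof.
\end{proof}

\section{Complete exponential sums}\label{sums-sec}

\subsection{Polynomial congruences}
In this section, we count the roots of a polynomial congruence. The argument is the $p$-adic form of the standard interpolation bound for the sublevel sets of a polynomial.

\begin{lemma}\label{roots}
Let $r$ be a power of $p$, let $d\ge1$, and let $P\in\ZZ[T]$ have degree at most $d$. If $h\in\ZZ$ and $P(h)\ne0$, then the set $\mathcal R=\{a\in\ZZ:r\mid P(a)\}$ has density at most $d\,(|P(h)|/r)^{1/d}$.
\end{lemma}

\begin{proof}
We may assume that the periodic set $\mathcal R$ is nonempty, and hence infinite. Let $j\ge0$ be the least integer such that $\mathcal R$ meets more than $d$ classes modulo $p^{j+1}$. Then $\mathcal R$ meets at most $d$ classes modulo $p^j$, so its density is at most $dp^{-j}$.

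Choose $u_0,\dots,u_d\in\mathcal R$ that are distinct modulo $p^{j+1}$, so that $|u_i-u_l|_p\ge p^{-j}$ for $i\ne l$. Since $P(h)$ is a nonzero integer, Lagrange interpolation gives
\[ \frac1{|P(h)|}\le|P(h)|_p=\Big|\sum_{i=0}^dP(u_i)\prod_{l\ne i}\frac{h-u_l}{u_i-u_l}\Big|_p\le\frac{p^{jd}}r. \]
Thus $p^{-j}\le(|P(h)|/r)^{1/d}$.
\end{proof}

\subsection{The estimate for sums of products}
We return to the notation of \S\ref{phase-sec}; in particular, $n\ge2$.

\begin{proposition}\label{products-prop}
Let $k,L\ge1$. Let $h_1,\dots,h_k$ be integers with $0<|h_i-h_1|\le L$ for $2\le i\le k$, and let $m_1,\dots,m_k$ be integers with $m_1\ne0$. Let $X\subseteq\ZZ/q\ZZ$ be a union of classes modulo $p$ such that $a-h_i\in\cA$ for all $a\in X$ and all $i$. Then, with $d=k2^{k-1}$,
\[ \frac1q\Big|\sum_{a\in X}\prod_{i=1}^kz(a-h_i)^{m_i}\Big|\le d\,m_1^2\,L\,q^{-1/(3d)}. \]
\end{proposition}

\begin{proof}
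Write $\xi_i=\xi(a-h_i)$. Replace $a$ by $a+sq/r$, which preserves $X$, and average over $s\bmod r$. By \eqref{shift} and $|z|=1$, the absolute value of the sum is at most the number of $a\in X$ with
\begin{equation}\label{stationary}
m_1\xi_1+\dots+m_k\xi_k\equiv0\pmod r.
\end{equation}

We now remove the square roots. The product below is even in each variable, so
\[ \prod_{\epsilon\in\{\pm1\}^k}(\epsilon_1y_1+\dots+\epsilon_ky_k)=G(y_1^2,\dots,y_k^2) \]
for a homogeneous integer polynomial $G$ of degree $D=2^{k-1}$, and $G(y,0,\dots,0)=(-y)^D$. Define
\[ Q_i(T)=\prod_{j\ne i}(T-h_j),\qquad P(T)=G\big(m_1^2Q_1(T),\dots,m_k^2Q_k(T)\big). \]
Then $P\in\ZZ[T]$ has degree at most $d$. Since $(a-h_i)\xi_i^2\equiv b\pmod r$, we have $Q_i(a)\equiv\kappa\xi_i^2\pmod r$, where $\kappa=\bar b\prod_j(a-h_j)$ does not depend on $i$. So \eqref{stationary} implies
\[ P(a)\equiv\kappa^D\prod_{\epsilon\in\{\pm1\}^k}(\epsilon_1m_1\xi_1+\dots+\epsilon_km_k\xi_k)\equiv0\pmod r. \]

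On the other hand, $Q_i(h_1)=0$ for $i\ge2$. Hence $P(h_1)=(-m_1^2Q_1(h_1))^D$, and
\[ 0<|P(h_1)|\le(m_1^2L)^d. \]
By Lemma~\ref{roots}, at most $q\cdot d\,m_1^2L\,r^{-1/d}$ classes $a\in X$ satisfy \eqref{stationary}. The proposition follows because $r\ge q^{1/3}$.
\end{proof}

\section{Convergence in law}

In this section, we deduce both theorems by checking the hypotheses of Proposition~\ref{criterion}.

\subsection{Proof of Theorem~\ref{main}}\label{proof-sec}
Here $a$ is uniform in $X=\{a\in\ZZ/q\ZZ:a\equiv a_1\bmod p\}$, which has $q/p$ elements, and we may assume that $n\ge2$. By Lemma~\ref{salie},
\[ V_h=z(a-h)+z(a-h)^{-1}\quad(h\in\cH),\qquad V_h=0\quad(h\notin\cH), \]
and $|V_h|\le2$. We set $U_h=0$ for $h\notin\cH$.

Fix $H$, and consider the variables $z(a-h)$ with $h\in\cH$ and $|h|\le H$. By Proposition~\ref{products-prop}, the mean of every fixed nontrivial monomial in these variables and their inverses tends to zero as $n\to\infty$. By Weyl's criterion, they converge jointly in law to independent uniform points of the unit circle. This proves (A).

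The product in (B) vanishes unless all four $h_i$ lie in $\cH$. In that case it is a sum of sixteen monomials with exponents $m_i=\pm1$, and Proposition~\ref{products-prop} with $k=4$ and $d=32$ gives
\[ |\EE(V_{h_1}V_{h_2}V_{h_3}V_{h_4})|\le512\,p\,L\,q^{-1/96}. \]
Since $p$ is fixed, this proves (B), and Theorem~\ref{main} follows.\qed

\subsection{Large primes: proof of Theorem~\ref{large-p}}
The non-units make up a proportion $1/p\to0$ of $\ZZ/q\ZZ$, so we may take $a$ uniform in all of $\ZZ/q\ZZ$.

Suppose first that $n\ge2$. Then (B) holds with $C=512$ and $\delta=1/96$, by the argument just given with $X=\{a:a-h_i\in\cA\text{ for }1\le i\le4\}$. To prove (A), fix $H$ and let $p>2H$. For a set $E$ of integers in $[-H,H]$, let $X_E$ be the set of $a$ for which $\{|h|\le H:a-h\in\cA\}=E$. Weil's bound for character sums \cite[Chapter~11]{IK} gives
\[ \Big|\sum_{a\bmod p}\prod_{h\in J}\Big(\frac{a-h}p\Big)\Big|\le|J|\sqrt p \]
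for every nonempty set $J$ of integers in $[-H,H]$. Expanding the indicator function of $X_E$ in Legendre symbols, we deduce that $|X_E|/q\to2^{-(2H+1)}$. Conditionally on $a\in X_E$, the $V_h$ with $|h|\le H$ and $h\notin E$ vanish, while $(V_h)_{h\in E}$ converges in law to $\mu^{\otimes E}$ by Proposition~\ref{products-prop} and Weyl's criterion. Summing over $E$ proves (A) with the law $\frac12\delta_0+\frac12\mu$.

Suppose now that $n=1$. Then $|V_h|\le2$ by Weil's bound for Kloosterman sums. We use the following consequence of the work of Deligne and Katz, proved in \cite[\S2]{KS} and \cite[Corollary~3.3]{FKM}. If $(W_\tau)_{\tau\in\ZZ/p\ZZ}$ are independent Sato--Tate variables, then for all $\tau_1,\dots,\tau_k\in\ZZ/p\ZZ$,
\begin{equation}\label{katz}
\frac1p\sum_{a\bmod p}\prod_{i=1}^k\Kl_p(a-\tau_i,1)=\EE(W_{\tau_1}\cdots W_{\tau_k})+\OO_k(p^{-1/2}).
\end{equation}
We have $V_h=\Kl_p(ab-hb,1)$, and these variables are bounded, so (A) follows from \eqref{katz} by the method of moments. Condition (B) with $\delta=1/2$ is trivial for $L\ge p$. For $L<p$, the class $h_1b\bmod p$ differs from $h_2b$, $h_3b$, and $h_4b$. The main term in \eqref{katz} then vanishes, and (B) follows.\qed

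\end{document}
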